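\documentclass[prd]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Br}{\mathcal{B}}
\newcommand{\Geff}{\Gamma_{\rm eff}}

\begin{document}

\title{Single B Production through Light Sneutrino Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Supersymmetry without $R$--parity can give single bottom production at the $B$ factories with a cross--section of $36$ to $200$~fb while respecting current rare decay limits. The largest rate proposed previously, $0.13$~fb from squark exchange, is now restricted to $2.5\times10^{-5}$~fb. Our signal is radiative return to mostly right--handed sneutrinos with masses of $7$ to $10$~GeV. For one such state, the largest allowed rate scales as the square root of the $B\to e^+e^-$ branching fraction. For two nearly degenerate states, flavor oscillations preserve the signal while the rare decay amplitude cancels. Thousands of singly produced $B$ mesons could be present in data already recorded below the $B\bar B$ threshold.
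\end{abstract}

\maketitle

\section{Introduction}

If $R$--parity is dropped but baryon number is kept, the Minimal Supersymmetric Standard Model (MSSM) admits the trilinear interactions~\cite{Barbier}
\begin{equation}
W=\tfrac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k .
\label{W}
\end{equation}
Here $L$ and $Q$ are the lepton and quark doublets, $E^c$ and $D^c$ are the singlets, and $i,j,k$ label generations. A product of two of these $R$--parity violating (RPV) couplings can change quark flavor at tree level.

O'Leary~\cite{OLeary} proposed to look for this effect in $e^+e^-\to b\bar q$, with $q=d$ or $s$. At $\sqrt s=10.58$~GeV and with the bounds of 2006, the best channel had a cross--section of $0.13$~fb, or $5.7\times10^{-5}$~fb with an additional hard photon. Rare decays have since closed this window~\cite{Wang,Belle,LHCbpi}. The other proposals for flavor--changing $e^+e^-$ annihilation that we know of either tune the beams to the $B_s^*$ pole~\cite{Bstar} or require much higher energies~\cite{highE}. We know of no observable single $b$ signal at the $B$ factories that survives present limits.

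This paper presents one. A heavy mediator gives the same contact operator in production and in decay, so a limit on one rate is a limit on the other. A mediator with a mass between $m_B$ and $\sqrt s$ is instead real in the collision and virtual in the decay. We realize this with right--handed sneutrinos and obtain two results.
\begin{enumerate}
\item With one light sneutrino, the largest rate allowed by $B_q\to e^+e^-$ is linear in the decay amplitude. It lies between $1$ and $58$~fb for masses of $7$ to $10$~GeV.
\item With two light sneutrinos, this ceiling grows as the inverse of their mass splitting. We give explicit parameters with rates of $36$ to $200$~fb, in either the $bd$ or the $bs$ channel. These are $280$ to $1500$ times the best rate of Ref.~\cite{OLeary}, and more than $10^6$ times what remains of it today.
\end{enumerate}
The price is an extension of the MSSM by singlet superfields whose scalars are light.

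The ingredients come from earlier work. Light mixed sneutrinos were studied in Ref.~\cite{mixed}. Sneutrino resonances in $e^+e^-$ collisions are discussed in Ref.~\cite{Erler}, and radiative return to them in Ref.~\cite{CRR}. Arkani-Hamed, Cheng, Feng and Hall~\cite{ACFH} showed that slepton oscillations can give large flavor violation at a collider while rare decays undergo a GIM cancellation; unequal widths are treated in Ref.~\cite{DGT}. On--shell scalars have also been proposed as a probe of lepton flavor violation~\cite{Dev}. What is new here is the single $b$ signal, its sharp relation to $B_q\to e^+e^-$, and a model in which it passes the limits.

Section~\ref{signal} updates the heavy--sfermion rate, derives the resonant rate, and examines the remaining constraints and the signature. Section~\ref{background} treats the backgrounds, and Sec.~\ref{outlook} concludes.

\section{Single $\mathbf{b}$ Production}
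\label{signal}

We first find what is left of the signal of Ref.~\cite{OLeary}. Exchange of an up--type squark of generation $g$ gives the operator $C_V(\bar d\gamma^\mu P_Rb)(\bar e\gamma_\mu P_Le)$, with $|C_V|=|\lambda'_{1g1}\lambda'_{1g3}|/(2m_{\tilde u}^2)$. By isospin, its matrix element in $B^+\to\pi^+e^+e^-$ is that of $B^0\to\pi^-\ell^+\nu$. On its own it would therefore give
\begin{equation}
\Br_V=\frac{|C_V|^2}{8G_F^2|V_{ub}|^2}\,\frac{\tau_{B^+}}{\tau_{B^0}}\,\Br(B^0\to\pi^-\ell^+\nu)
=1.08\times10^{10}~{\rm GeV}^4\,|C_V|^2 ,
\end{equation}
where we use $|V_{ub}|=3.7\times10^{-3}$, a lifetime ratio of $1.076$ and a semileptonic branching fraction of $1.50\times10^{-4}$~\cite{inputs}.

A branching fraction is the squared norm of an amplitude. Whatever the interference with the Standard Model (SM), the triangle inequality gives $\sqrt{\Br_V}\le\sqrt{\Br_{\rm exp}}+\sqrt{\Br_{\rm SM}}$. Belle finds $\Br_{\rm exp}<5.4\times10^{-8}$~\cite{Belle}, and LHCb has evidence at $2.4\times10^{-8}$~\cite{LHCbpi}. With the Belle limit and $\Br_{\rm SM}\le2.3\times10^{-8}$~\cite{FNAL}, we obtain $4|C_V|^2<5.5\times10^{-17}$~GeV$^{-4}$. The rate of $0.13$~fb assumed $4|C_V|^2=2.9\times10^{-13}$~GeV$^{-4}$, so it becomes
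\begin{equation}
\sigma<2.5\times10^{-5}~{\rm fb}.
\label{heavy}
\end{equation}
The other channels of Ref.~\cite{OLeary} were already at or below $1.0\times10^{-5}$~fb.

We now add two right--handed sneutrinos $\tilde N_2$ and $\tilde N_3$. They mix with the doublet sneutrinos through a soft trilinear term, as in Ref.~\cite{mixed}:
\begin{equation}
V=m_L^2\sum_{i=2,3}|\tilde\nu_i|^2+\sum_{i,j=2,3}(m_N^2)_{ij}\tilde N_i^*\tilde N_j
+a\sum_{i=2,3}\left(\tilde\nu_i^*\tilde N_i+{\rm h.c.}\right).
\end{equation}
The parameter $a$ is proportional to the Higgs vacuum expectation value. Neutrino Yukawa couplings are taken to be negligible, and the singlets have no lepton--number violating masses. In Eq.~(\ref{W}) we keep only $\lambda_{211}$ and one coupling $\lambda'_{3q3}$, defined in the down--quark mass basis, where the index $q$ stands for $d$ or $s$.

For $m_L\gg\sqrt s$ the doublets can be integrated out, giving $\tilde\nu_i=-\theta\tilde N_i$ with $\theta=a/m_L^2\ll1$. Writing $\phi_e=\tilde N_2$ and $\phi_q=\tilde N_3$, we find
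\begin{equation}
\mathcal L=-g_e\,\phi_e\,\bar eP_Le-g_q\,\phi_q\,\bar bP_Lq+{\rm h.c.},\qquad
|g_e|=\theta|\lambda_{211}|,\quad |g_q|=\theta|\lambda'_{3q3}| ,
\label{L}
\end{equation}
with the squared mass matrix
\begin{equation}
m_N^2-\theta^2m_L^2\,\mathbf 1=
\begin{pmatrix}M^2+\Delta/2&\delta\\ \delta&M^2-\Delta/2\end{pmatrix}.
\label{mass}
\end{equation}
We choose $\delta>0$ by a rephasing. The eigenvalues are $M^2\pm D/2$, where $D=\sqrt{\Delta^2+4\delta^2}$. Corrections are of relative order $\theta^2$ and $s/m_L^2$. The two RPV couplings share no superfield, so at tree level $\delta$ is the only link between $e^+e^-$ and $b\bar q$.

We consider two cases. In the \emph{two--state} case, $D$ is small compared with $M^2-m_B^2$ and $s-M^2$. In the \emph{one--state} case, only one eigenstate $\phi$ is light. Equation~(\ref{L}) then holds with $\phi_e=\phi_q=\phi$ once the mixing angle is absorbed into the couplings, and $M$ denotes the mass of $\phi$. In both cases we take $7\le M\le10$~GeV.

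The widths into $e^+e^-$ and into hadrons containing one $b$ quark are
\begin{equation}
\Gamma_e=\frac{|g_e|^2M}{16\pi},\qquad \Gamma_q=k\,\frac{|g_q|^2M}{16\pi},\qquad \Gamma\equiv\Gamma_e+\Gamma_q .
\label{widths}
\end{equation}
The factor $k$ is the normalized spectral function of the heavy--light scalar current. With $x=m_b^2/M^2$ and a massless light quark, it is known at order $\alpha_s$ to be~\cite{spectral}
\begin{align}
k&=3(1-x)^2\left[1+\frac{4\alpha_s}{3\pi}\,r(x)\right],\nonumber\\
r(x)&=2\,{\rm Li}_2(x)+\ln x\ln(1-x)-\left(\tfrac52-x\right)\ln(1-x)
+\frac{2(1-2x)(3-x)\ln x+17-33x}{4(1-x)} .
\label{k}
\end{align}
Here $g_q$, $m_b=4.18$~GeV and $\alpha_s=0.225$ are $\overline{\rm MS}$ quantities at the scale $m_b$. Equation~(\ref{k}) relies on quark--hadron duality, which is why we stay more than $1$~GeV above the $BK$ threshold. Re--expanding it in a pole mass of $4.78$~GeV lowers $k$ by $17\%$ at $M=7$~GeV and by $10\%$ at $8$~GeV. Only $\sqrt k$ enters our bounds.

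In $B_q\to e^+e^-$ the sneutrinos are virtual. They generate $C(\bar eP_Re)(\bar bP_Lq)+{\rm h.c.}$, where
\begin{equation}
|C|=\frac{|g_eg_q|}{M^2-m_B^2}\quad\text{(one state)},\qquad
|C|=\frac{|g_eg_q|\,\delta}{(M^2-m_B^2)^2-D^2/4}\quad\text{(two states)},
\label{C}
\end{equation}
and $m_B$ is the mass of the $B_q$. The quark matrix element has modulus $f_Bm_B^2/[2(m_b+m_q)]$, and the lepton spin sum is $m_B^2$. This gives the familiar result for scalar exchange (see, e.g., Ref.~\cite{DKO}),
\begin{equation}
\Br_{ee}\equiv\Br(B_q\to e^+e^-)=\frac{\tau_Bf_B^2m_B^5}{64\pi(m_b+m_q)^2}\,|C|^2 .
\label{Bee}
\end{equation}
We neglect the SM contribution, which is below $10^{-13}$. The $B_q$ and $\bar B_q$ decay to different helicity states, so meson oscillations change Eq.~(\ref{Bee}) by less than $1\%$.

We take $f_{B_s}=0.2303$~GeV, $f_{B_d}=0.190$~GeV, $m_s=0.08$~GeV and $\tau_B=1.52$~ps~\cite{inputs}. The coefficient of $|C|^2$ is then $1.49\times10^{11}$~GeV$^4$ for the $B_s$ and $0.97\times10^{11}$~GeV$^4$ for the $B_d$. The LHCb limits at $90\%$ confidence are $\Br_{ee}<9.4\times10^{-9}$ and $2.5\times10^{-9}$ respectively~\cite{LHCbee}. They require
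\begin{equation}
|C|<2.5\times10^{-10}~{\rm GeV}^{-2}\quad(bs),\qquad |C|<1.6\times10^{-10}~{\rm GeV}^{-2}\quad(bd).
\label{Climit}
\end{equation}

\subsection{Single $\mathbf{b}$ Production With A Photon}

The beams reach the resonance by radiating a photon of energy $E_\gamma=(1-z)\sqrt s/2$, where $z=M^2/s$. Let $t_{1,2}=2p_{1,2}\cdot p_\gamma$, with $p_{1,2}$ the beam momenta. Averaged over spins and summed over $\phi_e$ and $\phi_e^*$, the two emission diagrams give
\begin{equation}
\overline{|\mathcal M|^2}=4\pi\alpha|g_e|^2\left[\frac{s^2+M^4}{t_1t_2}-2m_e^2M^2\left(\frac1{t_1^2}+\frac1{t_2^2}\right)\right].
\end{equation}
The first term is that of Ref.~\cite{CRR}, whose coupling is normalized to $g_e/2$. The second is the usual mass correction for collinear emission.

For a photon at angle $\vartheta$ in the center--of--mass frame, $t_{1,2}=s(1-z)(1\mp\beta\cos\vartheta)/2$, with $\beta^2=1-4m_e^2/s$. Integrating $d\sigma/d\cos\vartheta=(1-z)\overline{|\mathcal M|^2}/(32\pi s)$ gives $\alpha|g_e|^2F/(2s)$, where
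\begin{equation}
F_{\rm tot}=\frac{(1+z^2)\ln(s/m_e^2)-2z}{1-z},\qquad
F_{\rm tag}=\frac{1+z^2}{1-z}\,\ln\frac{1+c}{1-c}.
\end{equation}
The first form covers all angles. The second is for a tagged photon with $|\cos\vartheta|\le c$, and we take $c=0.9$.

Let $P$ be the probability that the state created by the electrons decays to $b\bar q$. The single $b$ cross--section, summed over $b$ and $\bar b$, is then
\begin{equation}
\sigma=\frac{8\pi\alpha}{sM}\,F\,\Geff,\qquad \Geff\equiv\Gamma_eP .
\label{sigma}
\end{equation}
At $\sqrt s=10.58$~GeV this is $0.638~{\rm fb}\times F\,(\Geff/{\rm eV})/(M/{\rm GeV})$. We omit multiple photon emission, a correction of order $10\%$.

\emph{One state.} Here $P=\Gamma_q/\Gamma$, so that
\begin{equation}
\Geff=\frac{\Gamma_e\Gamma_q}{\Gamma_e+\Gamma_q}\le\frac12\sqrt{\Gamma_e\Gamma_q}=\frac{M\sqrt k}{32\pi}\,|g_eg_q| .
\end{equation}
The same product of couplings appears in Eq.~(\ref{C}). Eliminating it with Eq.~(\ref{Bee}) gives
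\begin{equation}
\Geff\le\Gamma_{\max}\equiv\frac{M(M^2-m_B^2)(m_b+m_q)}{4f_B}\sqrt{\frac{k\,\Br_{ee}}{\pi\tau_Bm_B^5}} ,
\label{one}
\end{equation}
with equality when $\Gamma_e=\Gamma_q$. A contact interaction gives a rate proportional to $\Br_{ee}$, whereas this ceiling is proportional to $\sqrt{\Br_{ee}}$. Its values at the LHCb limits are listed in Tab.~\ref{tab1}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|cccc|cc|cc|}
\hline
 & & & & & \multicolumn{2}{c|}{$bs$} & \multicolumn{2}{c|}{$bd$}\\
$M$ (GeV) & $E_\gamma$ (GeV) & $k$ & $F_{\rm tot}$ & $F_{\rm tag}$ & $\Gamma_{\max}$ (eV) & $\sigma_{\rm tot}$ (fb) & $\Gamma_{\max}$ (eV) & $\sigma_{\rm tot}$ (fb)\\
\hline
7  & 2.97 & 1.67 & 40.6 & 6.24 & 0.46 & 1.7 & 0.31 & 1.1\\
8  & 2.27 & 2.09 & 58.9 & 9.12 & 1.02 & 4.8 & 0.67 & 3.1\\
9  & 1.46 & 2.37 & 104  & 16.2 & 1.80 & 13  & 1.18 & 8.7\\
10 & 0.56 & 2.55 & 318  & 49.7 & 2.84 & 58  & 1.84 & 37\\
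\hline
\end{tabular}
\end{center}
\caption{\label{tab1}The largest one--state signal allowed by $B_q\to e^+e^-$, at $\sqrt s=10.58$~GeV.}
\end{table}

\emph{Two states.} The fields $\phi_e$ and $\phi_q$ have no common decay mode, so the width matrix is diagonal in this basis. Write $\gamma_{e,q}=M\Gamma_{e,q}$ and $\gamma=\gamma_e+\gamma_q$, and let $M^2+y$ be the squared hadronic mass. The off--diagonal propagator is $\delta/Z(y)$, where
\begin{equation}
Z(y)=(y-\Delta/2+i\gamma_e)(y+\Delta/2+i\gamma_q)-\delta^2 ,
\qquad\text{and so}\qquad
P=\frac{\gamma_q\delta^2}{\pi}\int\frac{dy}{|Z(y)|^2}.
\end{equation}
The zeros of $Z$ are $y_j-ia_j$, $j=1,2$. They have $a_j>0$ because both widths are positive, and $a_1+a_2=\gamma$. The integral is a convolution of two Lorentzians:
\begin{equation}
\int\frac{dy}{|Z|^2}=\frac{\pi\gamma}{a_1a_2\,(X^2+\gamma^2)},\qquad X=y_1-y_2 .
\end{equation}
Set $Y=a_1-a_2$ and $\eta=\gamma_e-\gamma_q$. The discriminant of $Z$ gives $(X-iY)^2=(\Delta-i\eta)^2+4\delta^2$, that is, $X^2-Y^2=\Delta^2-\eta^2+4\delta^2$ and $XY=\Delta\eta$. Hence
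\begin{equation}
4a_1a_2(X^2+\gamma^2)=(\gamma^2-Y^2)(\gamma^2+X^2)=(\gamma^2-\eta^2)(\gamma^2+\Delta^2)+4\delta^2\gamma^2 .
\end{equation}
Since $\gamma^2-\eta^2=4\gamma_e\gamma_q$, we arrive at
\begin{equation}
P=\frac{\Gamma_q}{\Gamma}\left[1+\frac{\Gamma_e\Gamma_q}{\Gamma^2}\,\frac{\Delta^2+M^2\Gamma^2}{\delta^2}\right]^{-1}.
\label{P}
\end{equation}
For $\Gamma_e=\Gamma_q$ this reduces to the oscillation probability of Ref.~\cite{ACFH}.

The mixing $\delta$ is compared with very different scales in Eqs.~(\ref{C}) and~(\ref{P}). In the rare decay it competes with $M^2-m_B^2$, which is tens of GeV$^2$. In production it need only exceed $|\Delta|$ and $M\Gamma$, and $M\Gamma$ will be a few times $10^{-6}$~GeV$^2$.

To turn this into a bound, let $u=\Gamma/\sqrt{\Gamma_e\Gamma_q}\ge2$. Equation~(\ref{P}) becomes
\begin{equation}
\Geff=\sqrt{\Gamma_e\Gamma_q}\;\frac{u\,\delta^2}{\Delta^2+u^2\delta^2+M^2\Gamma^2}.
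\end{equation}
The denominator is at least $D^2$ and at least $u^2\delta^2$, so it is at least their geometric mean $u\delta D$. Thus $\Geff\le\sqrt{\Gamma_e\Gamma_q}\,\delta/D$. Using Eqs.~(\ref{widths}), (\ref{C}) and~(\ref{Bee}),
\begin{equation}
\Geff\le\frac{2(M^2-m_B^2)}{D}\,\Gamma_{\max}.
\label{two}
\end{equation}
This is saturated for $\Delta=0$, $\Gamma_e=\Gamma_q$ and $M\Gamma\ll D\ll M^2-m_B^2$. At $M=8$~GeV, a mass difference of $100$~MeV already raises the one--state ceiling by a factor of $44$.

Direct searches then matter more than rare decays. Anticipating them, we choose the benchmark
\begin{equation}
\Gamma_e=10~{\rm eV},\qquad \Gamma_q=400~{\rm eV},\qquad \delta=0.1~{\rm GeV}^2,\qquad\Delta=0 .
\label{bench}
\end{equation}
It has $P=40/41$, $\Geff=9.8$~eV and a mass difference of $10$ to $14$~MeV. The results are in Tab.~\ref{tab2}. The cross--sections are the same for $bd$ and $bs$, and do not depend on $k$. Taking $|\Delta|=\delta$ lowers them by $2\%$.

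The branching fractions in Tab.~\ref{tab2} scale as $\delta^2$, while the cross--sections do not. At $\delta=10^{-4}$~GeV$^2$ the signal is unchanged, but the sneutrino contribution to $\Br_{ee}$ is smaller than the SM one. Improved rare decay limits can therefore force a closer degeneracy, but cannot rule the signal out.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|cc|cc|}
\hline
$M$ (GeV) & $\sigma_{\rm tot}$ (fb) & $\sigma_{\rm tag}$ (fb) & $\Br(B_s\to e^+e^-)$ if $q=s$ & $\Br(B_d\to e^+e^-)$ if $q=d$\\
\hline
7  & 36  & 5.5 & $1.1\times10^{-9}$  & $6.0\times10^{-10}$\\
8  & 46  & 7.1 & $7.3\times10^{-11}$ & $4.3\times10^{-11}$\\
9  & 72  & 11  & $1.1\times10^{-11}$ & $6.4\times10^{-12}$\\
10 & 198 & 31  & $2.3\times10^{-12}$ & $1.4\times10^{-12}$\\
\hline
Limit~\cite{LHCbee} & & & $9.4\times10^{-9}$ & $2.5\times10^{-9}$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab2}Single $b$ cross--sections at $\sqrt s=10.58$~GeV for the two--state benchmark of Eq.~(\ref{bench}), and the sneutrino contribution to the rare decays.}
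\end{table}

\subsection{Other Constraints}

For definiteness take $m_L=2$~TeV and $\theta=2\times10^{-3}$, with the other sfermions at $3$~TeV. At $M=8$~GeV the benchmark has $|g_e|=2.5\times10^{-4}$ and $|g_q|=1.1\times10^{-3}$. These correspond to $|\lambda_{211}|=0.13$ and, after QCD running to $m_L$, $|\lambda'_{3q3}|\simeq0.3$. Both lie well within the bounds on the individual couplings for such masses~\cite{Barbier}.

\emph{Semileptonic decays.} The sneutrino propagator in $b\to qe^+e^-$ is smaller than in $B_q\to e^+e^-$, and a scalar amplitude does not interfere with the SM one for $m_e\to0$. The added inclusive width at tree level is therefore at most $|C|^2m_b^5/(6144\pi^3)$. With a pole mass of $4.8$~GeV and Eq.~(\ref{Climit}), the added branching fraction is at most $2.1\times10^{-9}$ for $bs$ and $0.9\times10^{-9}$ for $bd$. This is well below present errors, the error on $B^+\to\pi^+e^+e^-$ being about $9\times10^{-9}$~\cite{LHCbpi}.

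\emph{Meson mixing.} Assign a charge $+1$ to all $L_i$, to the $\tilde N_i$ and to $Q_3$. Assign $-1$ to $E^c_2$, $E^c_3$, $U^c_3$ and $D^c_3$, and $-2$ to $E_1^c$. Both RPV couplings and the mass matrix~(\ref{mass}) conserve this charge, and we assume that the other soft terms do too. It is broken only by the electron Yukawa coupling and by third--generation CKM mixing.

$B_q$--$\bar B_q$ mixing changes the charge by two units, so it receives no tree--level contribution. A dimensional estimate of the loop contribution is $|g_qV_{tq}|^2/[16\pi^2(M^2-m_B^2)]$. For the benchmark this is about $1\%$ or less of the SM coefficient, $5\times10^{-8}\,|V_{tq}|^2$~GeV$^{-2}$. The argument requires the coupling of opposite chirality, $\lambda'_{33q}$, to be absent.

\emph{Energy scans.} MD-1 searched for narrow hadronic resonances between $7.23$ and $10.34$~GeV. Its limits on the leptonic width of a vector state are $10$ to $80$ times below that of the $\Upsilon(1S)$, and so are no lower than about $15$~eV~\cite{MD1}. A vector has three spin states, against two for $\phi$ and $\phi^*$. The benchmark is thus equivalent to a vector with a leptonic width of $\frac23\Geff=6.5$~eV. We know of no more sensitive scan between $7$ and $7.23$~GeV.

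\emph{Dielectron resonances.} The benchmark gives a tagged $\gamma e^+e^-$ rate of $\sigma_{\rm tag}/40$, which is $0.14$ to $0.8$~fb. BaBar's limits on a photon plus a narrow resonance are of order $1$ to $10$~fb~\cite{BaBar}, and they include a muon channel that is absent here. This search may restrict the one--state ceiling at $\Gamma_e=\Gamma_q$. Choosing $\Gamma_q=40\,\Gamma_e$ in that case too multiplies the rates of Tab.~\ref{tab1} by $0.31$. That leaves $0.35$ to $18$~fb without any mass degeneracy.

\emph{Higgs and $Z$ decays.} The width for $Z\to\phi\phi^*$ is suppressed by $\theta^4$. Since $a\propto v=246$~GeV, differentiating Eq.~(\ref{mass}) gives an $h\phi\phi^*$ coupling of magnitude $2\theta^2m_L^2/v=0.13$~GeV. Each light state contributes a width of $(0.13~{\rm GeV})^2/(16\pi m_h)$, for a combined branching fraction of $1.3\times10^{-3}$. The four--electron final state has a branching fraction of $8\times10^{-7}$. This amounts to six events, before acceptance and efficiency, in the sample of the CMS search~\cite{CMS}. That search also omits masses between $8$ and $11.5$~GeV.

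\subsection{Experimental Signature}

The sneutrinos decay promptly. Each event contains exactly one $b$ hadron, together with light hadrons whose number we do not need to specify. The hadronic system has invariant mass $M$ and recoils against a monochromatic photon. The photon satisfies $|\cos\vartheta|\le0.9$ in about $15\%$ of the events. The benchmark gives $3.6\times10^4$ to $2\times10^5$ events per ab$^{-1}$ before detector effects.

\section{Background}
\label{background}

Genuine single $b$ events are very rare in the SM. The backgrounds that matter are $B\bar B$ pairs and lighter quarks that imitate a $B$ meson.

\subsection{Standard Model and $\mathbf R$--Parity Conserving Background}

The one--loop SM cross--sections are $7.3\times10^{-6}$~fb for $bd$ and $1.8\times10^{-4}$~fb for $bs$, and $R$--parity conserving loops are estimated to be no larger~\cite{OLeary}.

A single $b$ also results when one constituent of a narrow $\Upsilon$ decays weakly. Radiative return to these states has a cross--section of about $65$~pb~\cite{ISR}. Their weak branching fractions are roughly $2/(\tau_B\Gamma_\Upsilon)\lesssim4\times10^{-8}$, so we estimate at most $3\times10^{-3}$~fb. All of these rates are negligible compared with Tab.~\ref{tab2}.

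\subsection{False Signal From $\mathbf{B\bar B}$ Pair Production}

The signal does not rely on the $\Upsilon(4S)$. Belle and BaBar together recorded about $130$~fb$^{-1}$ just below the $B\bar B$ threshold~\cite{Bfactories}, where there is no pair background. The benchmark predicts about $5\times10^3$ to $3\times10^4$ single $b$ events in these data.

On the $\Upsilon(4S)$, pair--produced $B$ mesons have a momentum of $0.33$~GeV, and correctly reconstructed ones are removed by requiring $|\mathbf p_B|>p_0$. The signal lost to this cut can be bounded without a hadronization model, because a spinless state decays isotropically.

Let $\xi$ be the rapidity of the sneutrino, so that $\sinh\xi=E_\gamma/M$. Let $\xi^*$ be the rapidity of the $B$ in the sneutrino frame, and define $\sinh\xi_0=p_0/m_B$. At fixed $\xi^*$, the ratio $E_B/m_B$ is uniformly distributed between $\cosh(\xi-\xi^*)$ and $\cosh(\xi+\xi^*)$. For $\xi>\xi_0$, the fraction failing the cut is either zero or
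\begin{equation}
\frac12\left[1-\frac{\cosh\xi\cosh\xi^*-\cosh\xi_0}{\sinh\xi\sinh\xi^*}\right]
\le\frac12\left[1-\sqrt{1-\left(\frac{p_0M}{m_BE_\gamma}\right)^2}\,\right].
\end{equation}
The maximum occurs at $\cosh\xi^*=\cosh\xi/\cosh\xi_0$. For $p_0=0.7$~GeV the loss is at most $3\%$, $6\%$ and $22\%$ at $M=7$, $8$ and $9$~GeV. At $10$~GeV we have $\xi<\xi_0$, and the argument gives no bound.

\subsection{Continuum Background}

Initial--state radiation also produces $u$, $d$, $s$ and $c$ quarks at the mass $M$. In a mass window of width $w$, the standard radiator function~\cite{ISR} gives
\begin{equation}
\sigma_{\rm cont}=\frac{8\alpha^3R\,w}{3sM}\left[F_{\rm tag}-(1-z)c\right],
\end{equation}
where $R=3.58$ is the hadronic cross--section ratio~\cite{MD1R}. For $w=0.2$~GeV this is $2.1$, $2.8$ and $4.6$~pb at $M=7$, $8$ and $9$~GeV. At $10$~GeV the window would also contain the $\Upsilon(2S)$.

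With $1$~ab$^{-1}$ and perfect efficiency, the tagged benchmark signal exceeds the statistical fluctuation of this background by factors of $3.8$, $4.2$ and $5.2$. These figures use no $b$ identification. A $b$ selection with efficiency $\epsilon$ and fake rate $f$ multiplies them by $\epsilon/\sqrt f$. They are not a projected sensitivity: photons from $\pi^0$ decays, misreconstructed $B\bar B$ events and the fake rate all require a detector simulation, which we have not performed.

\section{Outlook}
\label{outlook}

The heavy--sfermion signals proposed for single $b$ production at the $B$ factories are now below $2.5\times10^{-5}$~fb. Light right--handed sneutrinos restore the channel. Equations~(\ref{one}) and~(\ref{two}) give the largest rates compatible with $B_q\to e^+e^-$. The benchmark of Eq.~(\ref{bench}) gives $36$ to $200$~fb and passes the constraints examined above. Its tagged--photon rate is at least $5.5$~fb, about $10^5$ times the best such rate in Ref.~\cite{OLeary}.

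The light masses, their near degeneracy and the choice of two RPV couplings are assumptions of the model. We have not recast LHC searches for the TeV--scale superpartners or for direct production of the light states.

We are not aware of any search for a photon recoiling against a resonance that contains one $B$ meson. A limit below $5$~fb on the tagged rate would exclude the benchmark over its whole mass range, including values of $\delta$ too small for rare decays to reach. The Belle, BaBar and Belle~II data needed to attempt this search already exist.

\end{document}
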